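\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IH}{\mathbf{H}}
\newcommand{\Ih}{\mathbf{h}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\DM}{\overline{M}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\del}{\partial}
\newcommand{\vn}{{\vec n}}
\newcommand{\no}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
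\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\title{Gravitational descendants of\\ hyperbolic Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Fabert attached to a closed Reeb orbit a sequence of commuting descendant Hamiltonians. He stated that for a closed geodesic they form a truncation of the dispersionless KdV hierarchy, which is trivial in the hyperbolic case. We determine the rational Hamiltonians, signs included, for every closed Reeb orbit with nondegenerate iterates in any contact manifold, and find that this statement has to be corrected: a negative hyperbolic orbit in dimension three yields the dispersionless modified KdV hierarchy. For hyperbolic orbits we also compute the Hamiltonians in all genera, where they are defined by virtual classes. In dimension three they are diagonalized by monomials for a positive hyperbolic orbit and by Schur $Q$-functions for a negative one, and the two spectra coincide.
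\end{abstract}

\maketitle
\tableofcontents

\section*{Summary}

The branched covers of a single orbit cylinder form a self-contained part of symplectic field theory (SFT, [EGH]). For the contact manifold $S^1$, Eliashberg [E] observed that counting them with one gravitational descendant gives the integrals $\oint u^{j+2}/(j+2)!$ of the dispersionless KdV hierarchy. In all genera one obtains commuting operators whose eigenvectors are the Schur functions, see [OP] and [D].

Using the obstruction bundles of [F1], Fabert defined in [F2] corresponding rational Hamiltonians $\Ih_j=\Ih^1_{\gamma,j}$ for a closed Reeb orbit $\gamma$ in any contact manifold. His main computation, [F2, Theorem 2.3], concerns closed geodesics. It asserts that, up to signs and an automorphism, the $\Ih_j$ arise from the Hamiltonians of the circle by deleting the monomials of the wrong degree. In particular, $\Ih_j$ should vanish for $j\geq1$ when the geodesic is hyperbolic [F2, Corollary 2.4].

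Here we compute the $\Ih_j$ for all orbits. It turns out that both assertions fail for negative hyperbolic geodesics on surfaces, and that hyperbolic orbits carry integrable systems of their own. \\

Let $\gamma$ be a simple closed Reeb orbit in a contact manifold $V$ of dimension $2m-1\geq3$, with all iterates nondegenerate, and let $P$ be its linearized return map. We call $\gamma$ \emph{elliptic} if all eigenvalues of $P$ lie on the unit circle and \emph{hyperbolic} if none does. We say that $\gamma$ is of \emph{M\"obius type} if exactly two eigenvalues, counted with multiplicity, lie off the circle and these are negative. The good iterates are then the odd ones. In dimension three, M\"obius type means negative hyperbolic.

The semisimple part of $P$ is the sum of a hyperbolic matrix and of rotations by angles $2\pi\theta_a$. For M\"obius type we put $\theta_1=\frac12$ and number the rotations from $2$ to $m-1$.

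The Poisson algebra $\PP_\gamma$ has generators $u_n=p_n$ and $u_{-n}=q_n$ for each good iterate $\gamma^n$, with $\{p_n,q_n\}=n$. A \emph{tuple} $\vn=(n_1,\dots,n_k)$ always consists of $k\geq 2$ nonzero integers with sum zero. We write $u^\vn=u_{n_1}\cdots u_{n_k}$, and call $\vn$ good, or odd, if all its entries are. \\

\begin{theorem*}
If $\gamma$ is neither elliptic nor of M\"obius type, then $\Ih_j=0$ for all $j\geq1$. Otherwise, for every choice of coherent sections, there is a graded Poisson automorphism of $\PP_\gamma$ which maps each $\Ih_j$ to
\[
\sum_{k\geq2}\frac1{k!}\sum_{\vn\ \mathrm{good}}\Bigl(\int_{\DM_{0,k+1}}\psi^j\prod_{a=1}^{m-1}e_{\theta_a}(\vn)\Bigr)u^\vn,
\]
where $e_\theta(\vn)$ is the explicit polynomial \eqref{BC} in divisor classes.
\end{theorem*}

\begin{corollary*}
Let $\gamma$ be a negative hyperbolic orbit in dimension three. For every choice of coherent sections,
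\[
\Ih_j=\frac{(-1)^jj!}{(2j+2)!}\int_0^1u(x)^{2j+2}\,dx,\qquad u(x)=\sum_{n\ \mathrm{odd}}u_ne^{2\pi inx}.
\]
\end{corollary*}

These are the integrals of the dispersionless modified KdV hierarchy. Such orbits occur as closed geodesics on every surface, for a suitable metric. Corollary \ref{criterion} decides, in any dimension, exactly which non-elliptic orbits have trivial hierarchy. \\

For hyperbolic orbits we go beyond the rational theory. No perturbations are constructed in [F1] or [F2] for positive genus, and we construct none either. We define the full Hamiltonians $\IH_j$ as for the circle, by integration against the virtual class of the space of relative stable maps, inserting the Euler class of the obstruction bundle (Definition \ref{full}). Their genus zero part is proved to agree with Fabert's count. We make no comparison with abstract perturbation schemes in positive genus. Put
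\[
a_j=\frac{j!}{(-2)^j(2j+1)!},\qquad \CS(y)=\frac{\sinh(y/2)}{y/2},
\]
and let colons indicate that $p$-variables are written to the right.

\begin{theorem*}
Let $\gamma$ be hyperbolic. If $\dim V>3$, then $\IH_j=0$ for $j\geq1$. If $\dim V=3$ and $\gamma$ is positive hyperbolic, then
\begin{equation}\label{pos}
\IH_j=a_j\hbar^{j-1}\sum_{n\geq1}n^{2j}q_np_n .
\end{equation}
If $\dim V=3$ and $\gamma$ is negative hyperbolic, then
\begin{equation}\label{neg}
\IH_j=(-1)^jj!\sum_{2g+k=2j+2}\frac{\hbar^{g-1}}{2^g\,k!}\sum_{\vn\ \mathrm{odd}}
[y^{2g}]\Bigl(\frac y2\coth\frac y2\,\prod_{i=1}^k\CS(n_iy)\Bigr)\no{u^\vn}.
\end{equation}
In both cases the $\IH_j$, acting by $p_n=n\hbar\,\del/\del q_n$, have a joint eigenbasis indexed by the strict partitions $\lambda$, with eigenvalues $a_j\hbar^j\sum_i\lambda_i^{2j+1}$. In the first case it consists of the monomials $q_{\lambda_1}q_{\lambda_2}\cdots$. In the second it consists of the Schur $Q$-functions in the power sums $q_n/\sqrt{2\hbar}$.
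\end{theorem*}

The main difficulty is that the normal Cauchy--Riemann operator of a hyperbolic orbit is only real linear. It cannot be deformed to a complex linear one while all iterates stay nondegenerate, so the Euler class of its cokernel is not directly an algebraic object. Lee and Parker meet a similar real obstruction bundle in [LP]. We view the operator as a Witten deformation [W] of the de Rham complex and switch the deformation off, beginning deep inside the necks. This identifies the obstruction bundle with a Hodge bundle over the whole compactified moduli space.

To evaluate the resulting integrals we use the Chern class formula of Bayer and Cadman [BC], Buryak's description of the KdV hierarchy [Bu], and the Gromov--Witten invariants of an exceptional sphere computed by Giacchetto, Kramer, Lewa\'nski and Sauvaget [GKLS]. The last result gives us only the spectrum of the $\IH_j$, and a rigidity argument then recovers the operators. Obstruction bundles over branched covers of orbit cylinders were also studied, for a different counting problem, by Hutchings and Taubes [HT]. From [F2] we use only definitions. \\

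Section one contains the geometry. After fixing the setup in 1.1, we prove invariance in 1.2, pass to normal forms in 1.3 and identify the hyperbolic obstruction bundles in 1.4. Section two contains the computations: positive and negative hyperbolic orbits in all genera in 2.1 and 2.2, and arbitrary orbits in genus zero in 2.3.

\section{Symplectic field theory of a closed Reeb orbit}

\subsection{Orbit curves and obstruction bundles}
Let $w=s+it$ be the coordinate on $Z=\IR\times\IR/\IZ\cong\IR\times\gamma$. An \emph{orbit curve} of type $(g,\vn)$ is a connected stable cover of $Z$ of genus $g$, possibly nodal or broken, whose $i$-th puncture has multiplicity $|n_i|$ and the sign of $n_i$. Its degree is $d(\vn)=\frac12\sum|n_i|$. Nodes at which the curve breaks along an orbit are called \emph{necks}, the others \emph{ordinary nodes}. We do not distinguish $s,t,w$ from their pull-backs to the curve.

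By [F1], the linearized Cauchy--Riemann operator is the sum of the operator for $V=S^1$ and of a normal operator, given away from the branch points by
\[
D_A\eta=\del_s\eta+i\del_t\eta+A(t)\eta .
\]
Here $\eta$ has values in $\IC^{m-1}$, and $A$ is the loop of symmetric matrices generating the linearized Reeb flow.

The normal operator is injective for every loop $A$ with nondegenerate iterates. Indeed, if $D_A\eta=0$, then
\[
|\del_s\eta|^2\,ds\wedge dt=\tfrac12\,d\bigl(\langle i\eta,d\eta\rangle-\langle A\eta,\eta\rangle dt\bigr).
\]
So a decaying solution vanishes on each nonconstant component, and then also on the constant ones. The cokernel $\Ob$ therefore has dimension
\begin{equation}\label{rank}
\rk(g,\vn)=(m-1)(2g-2+k)-\sum_i\operatorname{sgn}(n_i)\CZ(\gamma^{|n_i|}).
\end{equation}

The dual space $K=\Ob^*$ consists of the $(1,0)$-forms which solve the adjoint equation, are bounded in cylindrical coordinates near all punctures and nodes, and have opposite residues at ordinary nodes. Such forms decay exponentially at punctures and necks. We need the bundle structure on $K$ in a form which also applies to other families of operators. Supremum norms refer to metrics which are cylindrical near the punctures and nodes.

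\begin{lemma}\label{bundle}
Consider a continuous family of curves, and spaces $K_b$ of constant finite dimension consisting of solutions of a continuous family of linear Cauchy--Riemann equations. Assume:
\begin{itemize}
\item[(C)] if $b_\nu\to b$ and $\alpha_\nu\in K_{b_\nu}$ has supremum norm one, then a subsequence converges, locally uniformly off the nodes and punctures, to a nonzero element of $K_b$.
\end{itemize}
Then the $K_b$ form a vector bundle for the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
Let $\Delta$ be a union of discs, one in each component of the curve over $b$. By (C) and unique continuation, restriction embeds all nearby $K_{b'}$ into $L^2(\Delta)$, and the $L^2$-norm is uniformly equivalent to the supremum norm. By (C) again, orthonormal bases subconverge to orthonormal bases of the limit space. So we obtain a continuous map to the Grassmannian of $L^2(\Delta)$.
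\end{proof}

For $D_A$, also with varying $A$, condition (C) follows from the standard estimates behind the linear gluing theorem of [F1]. Solutions decay exponentially towards the middle of a long neck. Near an ordinary node with coordinate $\zeta$ they are exponentially close to a multiple of $d\zeta/\zeta$. Hence the supremum is controlled on a compact part of the curve, and the residue condition passes to the limit. \\

Now let $g=0$ and put $n_I=\sum_{i\in I}n_i$. A rational orbit curve is determined by its domain up to translation and rotation of $Z$. For $k\geq3$, let $X(\vn)$ be the compactified moduli space modulo translation. It is a circle bundle over the real oriented blow-up of $\DM_{0,k}$ along the boundary divisors $D_I$ with $n_I\neq0$, and has dimension $2k-5$. As in [P], we do not record the relative heights of the different components of a broken curve; coherent sections do not depend on them.

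For $k\geq2$, the curves with one additional marked point form the analogous space $Y(\vn)$ over $\DM_{0,k+1}$. It carries an evaluation map $\ev$ to $\gamma$, the cotangent line $\LL$ at the marked point, and the pull-back of $\Ob$ (which is zero for $k=2$). Its faces are indexed by the sets $I$ of punctures with $2\leq|I|<k$ and $n_I\neq0$. Each face is an $|n_I|$-fold covering
\begin{equation}\label{face}
\del_IY(\vn)\longrightarrow X(\vn|_I,-n_I)\times Y(\vn|_{I^c},n_I),
\end{equation}
whose sheets are the matchings at the neck. Over it $\Ob$ is the direct sum of the two obstruction bundles, and $\LL$ comes from the second factor. The faces of $X(\vn)$ are described in the same way. We call structures on these bundles \emph{coherent} if they respect these splittings and the relabelling of punctures.

Following [F2], choose coherent transverse multi-sections $\nu$ of $\Ob$ over all $X(\vn)$ and $\nu_j$ of $\Ob\oplus\LL\oplus\dots\oplus\LL^{\otimes j}$ over all $Y(\vn)$. (In [F2] each section of $\LL^{\otimes i}$ is given only on the preceding zero set; extend it coherently.) Let $\vartheta$ be a one-form with $\int_\gamma\vartheta=1$, and put
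\begin{equation}\label{def}
c_j(\vn)=\frac1{j!}\int_{\nu_j^{-1}(0)}\ev^*\vartheta,\qquad
\Ih_j=\sum_k\frac1{k!}\sum_{\vn\ \mathrm{good}}c_j(\vn)\,u^\vn .
\end{equation}
The factor $1/j!$ makes the descendant correspond to $\psi^j$, where $\psi=c_1(\LL)$. A tuple contributes only if
\begin{equation}\label{dim}
\rk(0,\vn)+2j=2k-4 .
\end{equation}
With $|p_n|=m-3-\CZ(\gamma^n)$ and $|q_n|=m-3+\CZ(\gamma^n)$, this says that $|u^\vn|=2(m-3-j)$. (In [F2] this degree is printed with the opposite sign of $j$.)

We use the coherent orientations of [BM]. For orbits which are elliptic or of M\"obius type, all variables are even, and 1.3 will connect the asymptotic operators of the good iterates to complex linear ones. We orient these iterates so as to get the complex orientations. Other choices replace some pairs $(p_n,q_n)$ by $(-p_n,-q_n)$.

\subsection{Invariance statement}
By \emph{Chern--Weil data} we mean coherent smooth structures, metrics and metric connections on $\Ob$ and $\LL$, coherent multi-sections which need not be transverse, and a form $\vartheta$. Pull back the Thom forms of Mathai and Quillen [MQ] by the multi-sections, averaging over the branches. This gives closed forms $\Omega$ on $X(\vn)$ and $\Omega_j$ on $Y(\vn)$, with values in the orientation system of $\Ob$. Since these Thom forms are multiplicative, they restrict to products on the faces. For good $\vn$ put
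\[
\Theta_j=\frac1{j!}\,\Omega_j\wedge\ev^*\vartheta,\qquad b(\vn)=\int_{X(\vn)}\Omega,\qquad c_j(\vn)=\int_{Y(\vn)}\Theta_j,
\]
and form $\Ih_j$ as before. If transverse multi-sections are multiplied by a constant tending to infinity, then these numbers $c_j(\vn)$ converge to those in \eqref{def}.

Suppose that all variables are even. Let $\mathfrak g$ be the Lie algebra of series in the monomials $u^\vn$ with $k\geq3$ and $\rk(0,\vn)=2k-4$. These have degree $2(m-3)$, so $G=\exp\mathfrak g$ acts on $\PP_\gamma$ by graded Poisson automorphisms. In the Lie algebra of all series in the $u^\vn$, the monomials with $d(\vn)>N$ span an ideal of finite codimension. Truncating $G$ accordingly gives a unipotent algebraic group $G_N$, and $G=\varprojlim G_N$.

\begin{proposition}\label{inv}
Let $A_\sigma$, $\sigma\in[0,1]$, be a path of loops whose first $N$ iterates are nondegenerate, and consider only tuples with $d(\vn)\leq N$. Let Chern--Weil data be given for $\sigma=0$ and $\sigma=1$, with $b=0$ for $\sigma=0$.
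\begin{itemize}
\item[(a)] If $j\geq1$ and $\Ih_j=0$ for $\sigma=0$, then $\Ih_j=0$ for $\sigma=1$.
\item[(b)] If all variables are even, the two sequences $(\Ih_j)$ lie in the same $G_N$-orbit.
\end{itemize}
\end{proposition}

\begin{proof}
We join the data by a coherent family. First scale the multi-sections to zero. The remaining structures can be chosen over $[0,1]\times X(\vn)$ and $[0,1]\times Y(\vn)$ by induction on $k$, since they extend from the boundary to the interior.

Let $\Omega'$ and $\Theta_j'$ be the coefficients of $d\sigma$ in the resulting closed forms, and put $S=\int_X\Omega'$ and $c_j'=\int_Y\Theta'_j$. By Stokes' theorem, $\del_\sigma b$ and $\del_\sigma c_j$ are the integrals of $\Omega'$ and $\Theta_j'$ over the boundary.

Faces with a bad neck contribute zero. Indeed, the generating deck transformation of \eqref{face} preserves the orientation of the face and, by [BM], reverses that of $\Ob$. Hence $\del_\sigma b(\vn)$ is a linear combination of the numbers $b$ of shorter tuples. By induction, $b=0$ for all $\sigma$. The terms involving $c_j'$ therefore drop out, and
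\[
\del_\sigma c_j(\vn)=\sum_I\pm|n_I|\;S(\vn|_I,-n_I)\;c_j(\vn|_{I^c},n_I),
\]
summed over the faces with good neck. For $j\geq1$ we have $c_j=0$ on pairs, so (a) follows by induction on $k$.

In case (b) the obstruction bundles of good tuples have even rank and their orientations respect direct sums. The coefficient $\pm|n_I|$ is thus the degree of \eqref{face}. Near the neck write $\zeta\zeta'=\epsilon$. If $e^{2\pi w}=c\,\zeta^{-n_I}$ on the marked side, then $e^{2\pi w}=c\,\epsilon^{-n_I}\zeta'^{\,n_I}$ on the other side. So the phases of the two pieces differ by $n_I\arg\epsilon$. All other coordinates are complex, so the degree is $n_I$ up to a universal sign.

The equation now reads $\del_\sigma\Ih_j=\pm\{\mathbf S,\Ih_j\}$, where $\mathbf S=\sum S(\vn)u^\vn/k!$ is independent of $j$. By dimension $\mathbf S$ lies in the Lie algebra of $G_N$. Integrating gives (b).
\end{proof}

\subsection{Normal forms and curves of higher genus}
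There are two kinds of rotation invariant operators of rank one.

The operator $D_\theta$ has $A=2\pi\theta$. It is isomorphic to $\bar\del$ on a flat unitary line bundle $L_\theta$. The least order of vanishing of a decaying solution at the $i$-th puncture is the fractional part $\{n_i\theta\}$.

Let $\IL$ be the trivial flat real line bundle over $Z$ for the sign $+$, and the M\"obius bundle for the sign $-$. On $\IL_\IC=\IL\otimes\IC$ put
\[
D_\pm\eta=\del_s\eta+i\del_t\eta+\tau\bar\eta,\qquad\tau>0 .
\]
The return map has eigenvalues $\pm e^{\tau}$ and $\pm e^{-\tau}$. By \eqref{rank}, the cokernels have real dimensions
\begin{equation}\label{ranks}
2\Bigl(g-1+\sum_i\{n_i\theta\}\Bigr)\ \text{ for }D_\theta,\qquad 2g-2+k\ \text{ for }D_\pm .
\end{equation}

Keeping all iterates nondegenerate, $D_A$ can be deformed to a \emph{normal form}: a direct sum of one $D_{\theta_a}$ for each rotation and one $D_\pm$ for each pair of eigenvalues off the circle. To see this, contract the unipotent part of $P$. The hyperbolic summand is conjugate to $\operatorname{diag}(B,B^{-T})$ with $B$ expanding, and $B$ can be joined to a diagonal matrix through expanding ones. This path of return maps comes from a path of loops. Finally, two loops with the same return map differ by a homotopy and a change of trivialization. \\

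Consider a normal form with rational angles, nondegenerate up to the degree $d(\vn)$. Its local systems then have finite order, dividing some even $r$.

Let $\CM_g(\vn)$ be the space of connected stable maps to $\IP^1$ relative to $0$ and $\infty$, with contact orders $\vn$ and with one marked point mapped to $1$. We use the twisted expanded targets of [AF], with all twisting indices divisible by $r$. The virtual class has complex dimension $2g-2+k$. It pushes forward to the double ramification cycle $DR_g(\vn,0)$ on $\DM_{g,k+1}$, see [AMW] and [MP], and $\psi$ is pulled back from $\DM_{g,k+1}$. For $g=0$ this cycle is the fundamental class.

The local systems extend to each twisted target, uniquely up to multiplication by roots of unity. By Lemma \ref{bundle}, $\Ob$ is a vector bundle on a finite gerbe over $\CM_g(\vn)$. For good $\vn$ it has a rational Euler class on $\CM_g(\vn)$, which does not depend on $\tau$. Put
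\[
C_{j,g}(\vn)=\int_{[\CM_g(\vn)]^{\rm vir}}\psi^j\,e(\Ob).
\]

\begin{definition}\label{full}
The full descendant Hamiltonians of a hyperbolic orbit are
\[
\IH_j=\sum_{g\geq0}\sum_{k\geq2}\frac{\hbar^{g-1}}{k!}\sum_{\vn\ \mathrm{good}}C_{j,g}(\vn)\,\no{u^\vn}.
\]
\end{definition}

\begin{lemma}\label{sym}
Consider a normal form with rational angles and at most one summand $D_\pm$, whose first $N$ iterates are nondegenerate. There are Chern--Weil data with $b(\vn)=0$ and $c_j(\vn)=C_{j,0}(\vn)$ for all good $\vn$ with $d(\vn)\leq N$.
\end{lemma}

\begin{proof}
The space $K$ depends only on the domain curve, the local systems on it and the form $dw$. In genus zero $dw$ is determined by its residues. So Lemma \ref{bundle} makes $\Ob$ a bundle over the orbifold $\mathfrak M(\vn)$ of genus zero twisted stable maps to $B\mu_r$ with monodromies $n_i$, whose coarse space is $\DM_{0,k}$. The bundles over $X(\vn)$ and $\CM_0(\vn)$ are its pull-backs. The map $X(\vn)\to\mathfrak M(\vn)$ is smooth once the boundary defining functions are replaced by their $r$-th roots, a change under which smooth data stay smooth.

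The splittings of $\Ob$ and $\LL$ already hold along the divisors $D_I$ with $n_I\neq0$. These have normal crossings, so by induction on $k$ we can choose coherent smooth structures, metrics and connections on the closed orbifolds. Pull them back, and take the zero sections and $\vartheta=dt$.

Then $\Omega$ comes from a space of dimension $2k-6$, so $b=0$. Integrating $\ev^*dt$ over the circle fibres of $Y(\vn)$ gives $c_j(\vn)=\int_{\DM_{0,k+1}}\psi^je(\Ob)=C_{j,0}(\vn)$.
\end{proof}

\subsection{Hyperbolic obstruction bundles = Hodge bundles}
Let $\pi$ be the universal curve over $\CM_g(\vn)$, and let $\IE$ be the Hodge bundle.

\begin{proposition}\label{hodge}
There are isomorphisms of real vector bundles over $\CM_g(\vn)$,
\[
\Ob\cong\IE^*\oplus\IR^{k-2}\ \text{ for }D_+,\qquad
\Ob\cong R^1\pi_*\IL_\IC\ \text{ for $D_-$ and odd $\vn$}.
\]
The first preserves orientations if $k=2$, and the second always does.
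\end{proposition}

\begin{proof}
We may take $\tau$ small compared with $1/d(\vn)$. Choose a continuous function $\rho$ on the universal expanded target, with values in $[0,1]$, which is rotation invariant, smooth on each cylinder, and zero exactly at the nodes and the two ends. Let $\beta:\IR\to[0,1]$ be smooth, with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. For $\sigma\in[0,1]$ replace the constant $\tau$ in $D_\pm$ by the function
\[
\kappa=\tau\beta(\rho/\sigma)\quad(\sigma>0),\qquad\kappa=\tau\quad(\sigma=0).
\]
Write $dF=\kappa\,ds$. The adjoint equation for a $(1,0)$-form $\alpha$ with values in $\IL_\IC$ is
\begin{equation}\label{adj}
d(e^F\Re\alpha)=0,\qquad d(e^{-F}\Im\alpha)=0 .
\end{equation}

Let $K^0=K$. For $\sigma>0$ the solutions are holomorphic near the necks and punctures. Let $K^\sigma$ consist of the solutions which are bounded in cylindrical coordinates, have opposite residues at \emph{all} nodes, and have imaginary residues at positive punctures and real residues at negative ones. Residues are zero wherever $\IL$ has nontrivial monodromy. We show that the $K^\sigma$ form a vector bundle over $\CM_g(\vn)\times[0,1]$. \\

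\emph{The dimension is constant.} For $\sigma>0$, the space $K^\sigma$ is dual to the cokernel of the modified operator on the closed nodal curve. It acts on sections $\eta$ which, in the case $D_+$, are real at the positive punctures and imaginary at the negative ones. By Riemann--Roch its index is $2-2g-k$ in both cases.

We may choose $F$ continuous on the whole target. If $\eta$ is in the kernel, then $x=e^F\Re\eta$ and $y=e^{-F}\Im\eta$ satisfy $dy=e^{-2F}{*dx}$. On each component we get
\[
\int e^{-2F}|dx|^2=\int dx\wedge dy=0 .
\]
Thus $x$ and $y$ are flat sections of $\IL$ over the connected curve. For $D_-$ they vanish because the punctures are odd. For $D_+$ they vanish because there are punctures of both signs. Hence $\dim K^\sigma=2g-2+k=\dim K^0$. \\

\emph{Condition} (C) \emph{holds.} Ordinary nodes are treated as in 1.1. On a neck or an end the cover is unbranched. There we write $\alpha=\phi\,dw$, and \eqref{adj} becomes
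\[
\del_s\phi+i\del_t\phi=\kappa(s)\bar\phi .
\]
Let $\phi_0(s)$ be the mean of $\phi$ over the circle, taken to be zero if $\phi$ is antiperiodic. Both $\phi_0$ and $\phi-\phi_0$ solve this equation. The nonzero eigenvalues of $i\del_t$ have absolute value at least $\pi/d(\vn)$, which is large compared with $\kappa$. So $\phi-\phi_0$ decays exponentially away from the boundary of the neck or end, uniformly in $\sigma$. For the mean we have
\[
\phi_0=a\,e^F+ib\,e^{-F},\qquad a,b\in\IR .
\]
For $\sigma>0$ this formula also holds across a fully stretched neck, by the residue condition. For $\sigma=0$ we regard such a neck as two ends.

Now $F$ is \emph{monotone}, because $\kappa\geq0$. Hence on a neck $|\phi_0|$ is bounded by the sum of its two boundary values. On a positive end $a=0$, and on a negative end $b=0$, by the residue condition if $\sigma>0$ and by boundedness if $\sigma=0$. So $|\phi_0|$ does not increase towards the puncture.

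The supremum of $\alpha$ is therefore controlled on a compact part of the curve, uniformly in $\sigma$. By elliptic regularity, a sequence as in (C) subconverges to a nonzero bounded solution. If the limit has $\sigma>0$, the forms are holomorphic on fixed neighbourhoods of the necks and punctures, and the residue conditions pass to the limit. If it has $\sigma=0$, then boundedness is the only condition at necks and punctures. This proves (C). \\

By Lemma \ref{bundle} and homotopy invariance, $K^0\cong K^1$. For $\sigma=1$ we have $\kappa=0$. In the case $D_-$, Serre duality gives $K^1=(R^1\pi_*\IL_\IC)^*$. In the case $D_+$, the only constraints on the residues are that the imaginary ones and the real ones each sum to zero. This gives an exact sequence $0\to\IE\to K^1\to\IR^{k-2}\to0$.

It remains to compare orientations. For $D_-$ and an unbroken curve, our deformation is a path of Fredholm operators with nondegenerate ends which terminates in a complex linear one. This is how the coherent orientation was fixed. For $D_+$ and $k=2$, both orientations are defined over the connected space of all real Cauchy--Riemann operators with the given genus and ends. They agree for a cylinder with a constant component attached, where the cokernel is that of $\bar\del$ on this component. Here the monomial is written $q_np_n$, so that the cylinder itself counts $+1$.
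\end{proof}

\section{Computation of the descendant Hamiltonians}

For a hyperbolic orbit, $\Ob$ has rank $(m-1)(2g-2+k)$, while the virtual real dimension is $2(2g-2+k)$. If $m\geq3$ it follows that $\IH_j=0$ for $j\geq1$. In 2.1 and 2.2 we let $m=2$, so that only the terms with $2g-2+k=2j$ occur.

\subsection{Positive hyperbolic orbits}

\begin{theorem}
For a positive hyperbolic orbit in dimension three, $\IH_j$ is given by \eqref{pos}.
\end{theorem}

\begin{proof}
By Proposition \ref{hodge}, the Euler class vanishes for $k>2$. For $k=2$ we have $g=j$, and the coefficient of $\hbar^{j-1}q_np_n$ is $(-1)^j\int_{DR_j(n,-n,0)}\lambda_j\psi^j$.

Buryak [Bu] proved that the functionals
\[
\sum_{g,k}\frac{(-\varepsilon^2)^g}{k!}\sum_{n_1+\dots+n_k=0}\Bigl(\int_{DR_g(\vn,0)}\lambda_g\psi^j\Bigr)u^\vn
\]
of $u=\sum u_ne^{inx}$ are the Hamiltonians of the KdV hierarchy. Their variational derivatives $R_{j+1}$ thus satisfy $R_1=u$ and Lenard's recursion
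\[
(2j+1)\,\del_xR_{j+1}=\bigl(u_x+2u\,\del_x+\tfrac{\varepsilon^2}4\del_x^3\bigr)R_j .
\]
The linear part of $R_{j+1}$ is therefore $\varepsilon^{2j}\del_x^{2j}u/(4^j(2j+1)!!)$. So the integral equals $n^{2j}/(4^j(2j+1)!!)=(-1)^ja_jn^{2j}$.
\end{proof}

Here all iterates are good and all variables are odd. The nonzero monomials in the $q_n$ thus correspond to strict partitions, and they are eigenvectors with the stated eigenvalues.

\subsection{Negative hyperbolic orbits}
Rescaling all $u_n$ by $\sqrt c$ and $\hbar$ by $c$ multiplies $\IH_j$ by $c^j$. So we may put $\hbar=\frac12$. Let $\FF=\IC[q_1,q_3,\dots]$, with $p_n=\frac n2\,\del/\del q_n$, and let $\FF_d$ be the part of weight $d$, where $q_n$ has weight $n$. By Euler's theorem, $\dim\FF_d$ is the number of strict partitions of $d$.

We recall some facts on $Q$-functions from [J] and [Ma, III.8]. The modes of
\[
\varphi(z)=\sum_a\varphi_az^a=\exp\Bigl(\sum_{n>0\ \rm odd}\frac2nq_nz^n\Bigr)\exp\Bigl(-\sum_{n>0\ \rm odd}\frac2np_nz^{-n}\Bigr)
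\]
satisfy $\varphi_a\varphi_b+\varphi_b\varphi_a=2(-1)^a\delta_{a+b,0}$, and $\varphi(z)\varphi(z')=\frac{z-z'}{z+z'}\no{\varphi(z)\varphi(z')}$ for $|z|>|z'|$. For strict partitions $\lambda$, the functions
\begin{equation}\label{Q}
Q_\lambda=\varphi_{\lambda_1}\cdots\varphi_{\lambda_r}1=[z^\lambda]\prod_{i<i'}\frac{z_i-z_{i'}}{z_i+z_{i'}}\,\exp\Bigl(\sum_n\frac2nq_n\sum_iz_i^n\Bigr)
\end{equation}
form a basis of $\FF$, and
\begin{equation}\label{schur}
Q_\lambda(\tfrac12,0,0,\dots)=\prod_i\frac1{\lambda_i!}\prod_{i<i'}\frac{\lambda_i-\lambda_{i'}}{\lambda_i+\lambda_{i'}} .
\end{equation}

Put $\pi_j(\lambda)=\sum_i\lambda_i^{2j+1}$ and define operators $\Pi_j$ by $\Pi_jQ_\lambda=\pi_j(\lambda)Q_\lambda$. For $a>0$, the operator $N_a=\frac12(-1)^a\varphi_a\varphi_{-a}$ projects onto the span of the $Q_\lambda$ having $a$ as a part. The constant term in $z$ of $\varphi(ze^{y/2})\varphi(-ze^{-y/2})$ is $\coth\frac y2+4\sum_{a>0}\sinh(ay)N_a$. Computing it by normal ordering instead, we obtain
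\begin{equation}\label{Pi}
\sum_j\Pi_j\frac{y^{2j+1}}{(2j+1)!}=\frac14\coth\frac y2\,\sum_{k\geq2}\frac{(2y)^k}{k!}\sum_{\vn\ \rm odd}\prod_i\CS(n_iy)\,\no{u^\vn}.
\end{equation}
Thus \eqref{neg} and the statement on eigenvectors both amount to the following.

\begin{theorem}\label{negthm}
For a negative hyperbolic orbit in dimension three, the operator $T_j=a_j^{-1}\hbar^{-j}\IH_j$ equals $\Pi_j$ for every $j$.
\end{theorem}

We begin with the spectrum. Consider stable maps $f$ of degree $d\geq1$ to $\IP^1$, with possibly disconnected domain but with no contracted connected component. Let $\langle\tau_{j_1}\cdots\tau_{j_l}\rangle_d$ be the virtual integral of
\[
e(R^1\pi_*f^*\mathcal O(-1))\prod_i\psi_i^{j_i}\ev_i^*[\mathrm{pt}]
\]
over their moduli space, the genus being fixed by the dimension. The spin Gromov--Witten/Hurwitz correspondence for $\IP^1$, written as a sum over characters, is the following statement.

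\begin{theorem*}[{[GKLS]}]
We have
\[
\langle\tau_{j_1}\cdots\tau_{j_l}\rangle_d=\sum_\lambda w_\lambda\prod_{i=1}^la_{j_i}\pi_{j_i}(\lambda),
\]
where $\lambda$ runs over the strict partitions of $d$ and $w_\lambda=2^{d-\ell(\lambda)}Q_\lambda(\frac12,0,\dots)^2>0$.
\end{theorem*}

\begin{lemma}\label{spec}
There is a basis $(v_\lambda)$ of $\FF_d$, indexed by the strict partitions of $d$, such that $T_jv_\lambda=\pi_j(\lambda)v_\lambda$ for all $j$.
\end{lemma}

\begin{proof}
Degenerate $\IP^1$ to a chain of $l+2$ spheres, with one point condition on each inner sphere. We use the degeneration formula for virtual cycles ([Li], [AF, Section 5]) with even twisting indices.

On every twisted target the dualizing sheaf has a square root $\mathcal N$, unique up to sign. On the smooth fibre it is $\mathcal O(-1)$. On a chain it has degree $-\frac12$ on the two outer spheres, and it is the M\"obius bundle $\IL_\IC$ on all the others. Every connected component of a domain $C$ covers the outer spheres, so $H^0(C,f^*\mathcal N)=0$. Hence $R^1\pi_*f^*\mathcal N$ is a vector bundle over the whole family of moduli spaces.

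Cut $C$ over the $l+1$ splitting nodes into connected pieces $C_v$. Omitting $f^*$, we have the exact sequence
\[
0\to\bigoplus_vH^0(C_v,\mathcal N)\to\bigoplus_x\mathcal N_x\to H^1(C,\mathcal N)\to\bigoplus_vH^1(C_v,\mathcal N)\to0,
\]
where $x$ runs over the cut nodes of even contact order. The space $H^0(C_v,\mathcal N)$ vanishes unless $C_v$ is an inner piece on which $\IL$ is trivial. In that case it is a line, and $C_v$ has even nodes on both sides.

Suppose that some contact order is even. Assigning to each such piece one of its left nodes, we see that there are more even nodes than such pieces. So the quotient of the first two terms has positive rank. Both terms are sums of torsion line bundles on the moduli space. The Euler class therefore vanishes rationally.

Hence only odd contact orders contribute, and for these the Euler class is the product over the pieces. By dimension, an unmarked inner piece contributes only if it is a trivial cylinder. By Proposition \ref{hodge}, a marked piece contributes $C_{j,g}(\vn)$. The gluing weights of the degeneration formula are those of the composition of operators with $p_n=n\,\del/\del q_n$. So the $i$-th inner sphere acts as $\IH_{j_i}$ at $\hbar=1$, which becomes $a_{j_i}T_{j_i}$ after rescaling the variables. The outer spheres give a vector $v\in\FF_d$ and a linear form $\Lambda$, independent of $l$ and of the $j_i$, such that
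\[
\Lambda(T_{j_1}\cdots T_{j_l}v)=\sum_\lambda w_\lambda\prod_i\pi_{j_i}(\lambda).
\]

Let the free algebra $\mathcal A$ on generators $t_j$ act on $\FF_d$ through the $T_j$, and let $\chi_\lambda\in\mathcal A^*$ be the character $t_j\mapsto\pi_j(\lambda)$. The map $\FF_d\to\mathcal A^*$ which sends $x$ to the form $a\mapsto\Lambda(ax)$ is $\mathcal A$-linear. For $a'\in\mathcal A$ it sends $a'v$ to $\sum w_\lambda\chi_\lambda(a')\chi_\lambda$. The $\chi_\lambda$ are distinct, hence linearly independent, so all of them lie in the image. Their number is $\dim\FF_d$. The map is therefore an isomorphism onto their span.
\end{proof}

\begin{lemma}\label{first}
$T_1=\Pi_1$.
\end{lemma}

\begin{proof}
Only $(g,k)=(0,4)$ and $(1,2)$ occur in $\IH_1$. In the first case, Proposition \ref{hodge} identifies $\Ob$ with the pull-back of the dual Hodge line of the family of double covers branched at four points. This line has degree $-\frac12$ on $\DM_{0,4}$. Since $\psi$ has degree $2$ on the fibres of $\DM_{0,5}\to\DM_{0,4}$, we get $C_{1,0}(\vn)=-1$. So the quartic part of $T_1$ is $2\sum\no{u^\vn}$, which by \eqref{Pi} is that of $\Pi_1$.

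It follows that $T_1-\Pi_1=\sum\delta_nq_np_n$. By Lemma \ref{spec} this operator has trace zero on every $\FF_d$. If $n$ were the least index with $\delta_n\neq0$, its trace on $\FF_n$ would be $n\delta_n/2$.
\end{proof}

Call a strict partition \emph{isolated} if no other one has the same values of $\pi_0$ and $\pi_1$.

\begin{lemma}\label{dense}
For every $r$, the isolated partitions of length $r$ are Zariski dense in $\IC^r$.
\end{lemma}

\begin{proof}
The empty partition is isolated. By induction it suffices to show that, if $\lambda$ is isolated, then so is $(x,\lambda)$ for all large $x$.

Put $c=|\lambda|$, and let $\mu$ satisfy $|\mu|=x+c$ and $\pi_1(\mu)=x^3+\pi_1(\lambda)$. For large $x$ we have $\mu_1\leq x$. From $x^3\leq\pi_1(\mu)\leq\mu_1^2(x+c)$ we get $\mu_1\geq x-c$, and so $\pi_1(\mu)\leq\mu_1^3+8c^3$. For large $x$ this forces $\mu_1=x$. Since $\lambda$ is isolated, $\mu=(x,\lambda)$.
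\end{proof}

\begin{proof}[Proof of Theorem \ref{negthm}]
Let $B=T_j-\Pi_j$. If $\lambda$ is isolated, then $v_\lambda$ is a multiple of $Q_\lambda$ by Lemma \ref{first}, and hence $BQ_\lambda=0$.

Suppose that $B\neq0$, and write $B=\sum B_{\mu\nu}q_\mu p_\nu$. Here $\mu$ and $\nu$ are partitions into odd parts, of equal size and with at most $2j+2$ parts in total. Write $\mu=(\mu',1^a)$, where $\mu'$ has no part $1$. Among the $\mu'$ which occur in $B$, fix one with the fewest parts.

Regard $BQ_\lambda$ as a polynomial in $q_3,q_5,\dots$, take the coefficient of $q_{\mu'}$ and put $q_1=\frac12$. By the minimality of $\mu'$, the result is
\[
(RQ_\lambda)(\tfrac12,0,0,\dots),\qquad\text{where }R=\sum_{a,\nu}2^{-a}B_{(\mu',1^a),\nu}\,p_\nu .
\]
This sum is finite because $a\leq2j+2$, and it is nonzero because $\nu$ determines $a$.

On the generating function in \eqref{Q}, $p_n$ acts as multiplication by $\sum_iz_i^n$. For $r$ large, $R$ thus acts as a nonzero polynomial $\sum R_\beta z^\beta$ in $z_1,\dots,z_r$. If the parts of $\lambda$ and their differences exceed the degree of this polynomial, then all $\lambda-\beta$ are strict partitions, and
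\[
\frac{RQ_\lambda}{Q_\lambda}(\tfrac12,0,\dots)=\sum_\beta R_\beta\,\frac{Q_{\lambda-\beta}}{Q_\lambda}(\tfrac12,0,\dots).
\]
By \eqref{schur} the right side is a rational function of $\lambda$. Along a generic ray, the quotient with index $\beta$ is asymptotic to $\lambda^\beta$, so this function is not zero. (Such quotients are the normalized spin characters studied in [I].) But it vanishes at all isolated partitions outside finitely many hyperplanes. This contradicts Lemma \ref{dense}.
\end{proof}

For example,
\[
\IH_1=-\frac1{24\hbar}\int_0^1\no{u(x)^4}\,dx-\frac1{24}\sum_{n>0\ \rm odd}(n^2+1)\,q_np_n .
\]
In genus zero, \eqref{neg} gives
\begin{equation}\label{zero}
C_{j,0}(\vn)=(-1)^jj!\qquad\text{for odd $\vn$ with }k=2j+2 .
\end{equation}

\subsection{Arbitrary orbits and closed geodesics}
We return to genus zero and arbitrary $m$. Put $[k]=\{1,\dots,k\}$. For $I\subset[k]$ let $\delta_I=\sum_{i\in I}\{n_i\theta\}$, and let $E_I$ be the set of real numbers $x$ with $0<x<\delta_I$ and $x\equiv\delta_I \bmod 1$. For $2\leq|I|<k$, let $D_I\subset\DM_{0,k+1}$ be the divisor separating $I$ from the other points, and put $\psi_I=-\psi+\sum_{I\subsetneq J\subsetneq[k]}D_J$. Define
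\begin{equation}\label{BC}
e_\theta(\vn)=\Bigl[\,\prod_{x\in E_{[k]}}(1-x\psi)\prod_{2\leq|I|<k}\ \prod_{x\in E_I}\Bigl(1+\frac{xD_I}{1+x\psi_I}\Bigr)\Bigr]_{\delta_{[k]}-1},
\end{equation}
where the subscript selects the part of that complex degree.

For rational $\theta$ with all $n_i\theta\notin\IZ$, the main theorem of Bayer and Cadman [BC] says that the expression in brackets is the total Chern class of $R^1\pi_*L_\theta$. So $e_\theta(\vn)$ is its Euler class. Since $\delta_I\equiv n_I\theta \bmod 1$, the class \eqref{BC} depends continuously on $\theta$ near every irrational value.

\begin{theorem}\label{rational}
If $\gamma$ is neither elliptic nor of M\"obius type, then $\Ih_j=0$ for $j\geq1$. Otherwise there is $\Phi\in G$ such that, for all $j$, the coefficients of $\Phi(\Ih_j)$ are $\int_{\DM_{0,k+1}}\psi^j\prod_ae_{\theta_a}(\vn)$.
\end{theorem}

\begin{proof}
If the normal form has two or more summands $D_\pm$, then $\rk(0,\vn)\geq2k-4$ by \eqref{ranks}, and \eqref{dim} forces $j=0$.

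Assume that it has at most one, and fix $N$. Deform $D_A$ to its normal form, and then move the irrational angles to nearby rational ones $\theta_a'$, keeping the first $N$ iterates nondegenerate. Proposition \ref{inv} compares the data of Lemma \ref{sym} with the given multi-sections, multiplied by any constant.

If there is a summand $D_+$, then $e(\Ob)=0$ for $k\geq3$ by Proposition \ref{hodge}. So $C_{j,0}=0$ for $j\geq1$, and Proposition \ref{inv}(a) gives $\Ih_j=0$ in degrees $d(\vn)\leq N$.

In the remaining cases, $e(\Ob)=\prod_ae_{\theta_a'}(\vn)$ by Proposition \ref{hodge} and [BC], where a summand $D_-$ contributes $e_{1/2}$. By Proposition \ref{inv}(b), the two truncated sequences lie in one $G_N$-orbit. Orbits of a unipotent group acting on an affine space are closed [Bo, 4.10]. We may therefore let the constant tend to infinity, and then let $\theta'$ tend to $\theta$.

Thus, for every $N$, the set of elements of $G_N$ which carry the truncation of \eqref{def} to that of the asserted sequence is nonempty. It is a coset of an algebraic subgroup. For fixed $M$, the images of these cosets in $G_M$ form a decreasing sequence of closed subsets, which stabilizes. Hence their inverse limit is nonempty, and any element of it is a suitable $\Phi$.
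\end{proof}

\begin{corollary}\label{criterion}
Let $\gamma$ be of M\"obius type. For every choice of coherent sections,
\[
\Ih_j=\frac{(-1)^jj!}{(2j+2)!}\sum u^\vn+(\text{monomials with more than $2j+2$ factors}),
\]
where the sum is over the odd tuples of length $2j+2$ with $|u^\vn|=2(m-3-j)$. Moreover:
\begin{itemize}
\item[(a)] If $m=2$, the degree condition is automatic and there are no further monomials.
\item[(b)] We have $\Ih_j=0$ for all $j\geq1$ if and only if there is no odd quadruple with $|u^\vn|=2(m-4)$.
\item[(c)] If $1,\theta_2,\dots,\theta_{m-1}$ are rationally independent, which is automatic for $m\leq3$, then $\Ih_1\neq0$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $\rk(0,\vn)=k-2+r(\vn)$, where the even number $r(\vn)\geq0$ is the contribution of the rotations. Then \eqref{dim} reads $k=2j+2+r(\vn)$. When $r(\vn)=0$, the coefficient in Theorem \ref{rational} is \eqref{zero}. Elements of $G$ do not change terms of lowest order, so the formula follows. If $m=2$, then $r=0$, which gives (a).

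A quadruple as in (b) is one with $r=0$, and it makes $\Ih_1$ nonzero. If there is none, then $r\geq2$ on all odd quadruples. Repeatedly replacing three entries by their sum decomposes an odd $k$-tuple into $k/2-1$ odd quadruples, and $r$ is additive under this decomposition. So $r(\vn)\geq k-2$, which forces $j=0$.

For (c), Kronecker's theorem gives an odd $n$ with $\{n\theta_a\}<\frac13$ for all $a\geq2$. By \eqref{ranks}, the quadruple $(n,n,n,-3n)$ has $r=0$.
\end{proof}

Part (a) is the corollary stated in the summary. To realize it by a geodesic, let $K(t)$ be a periodic function for which the monodromy of $y''+Ky=0$ has trace less than $-2$, as in the first instability zone of Mathieu's equation. The metric $dy^2+(1-\frac12K(t)y^2)^2dt^2$ on a thin annulus extends to any surface containing that annulus. The circle $y=0$ is a closed geodesic with this Jacobi equation, so it is negative hyperbolic. All its Hamiltonians $\Ih_j$ are nonzero, and no automorphism can map them to zero. Hence Theorem 2.3 and Corollary 2.4 of [F2] do not hold for it. By Theorem \ref{rational}, the vanishing asserted in that corollary is correct for all hyperbolic orbits other than the negative ones in dimension three.

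\end{document}
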